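\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GCD}{GCD}
\newcommand{\defi}[1]{\textsf{#1}}
\numberwithin{equation}{section}

\title{A short proof of the degree set formula over Henselian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

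\begin{abstract}
Creutz and Viray expressed the set of degrees of closed points on a variety over a Henselian discretely valued field in terms of the special fiber of a strict normal crossings model. We give a short proof of their formula by writing down equations for a closed point of each predicted degree. The argument takes place in the local rings of the model. It uses no Weierstrass preparation, base change, blow ups or results on large fields, and it allows the residue field to be imperfect.
\end{abstract}
\maketitle

\section{Introduction}

For a nonempty scheme $W$ of finite type over a field $F$, the \defi{degree set} $\calD(W/F)$ consists of the integers $\deg_F(P) := [\kk(P):F]$ with $P$ a closed point of $W$. Its $\GCD$ is the \defi{index} $\delta(W/F)$. Answering a question of Clark \cite[Conjecture 16]{Clark}, Gabber, Liu and Lorenzini showed that over a Henselian discretely valued field the index is determined by the special fiber of a proper regular model \cite[Theorem 8.2]{GLL}. Creutz and Viray then determined the whole degree set when this fiber has strict normal crossings \cite[Theorem 1.1]{CV}. The purpose of this note is to give a simpler proof of their theorem.

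The following notation is in force throughout. Let $R$ be a Henselian discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$, and put $S = \Spec(R)$. Let $X$ be a regular scheme, proper and flat over $S$, whose generic fiber $X_\eta$ is irreducible of positive dimension. Write the special fiber as a divisor $X_s = \sum_i m_iE_i$, with distinct integral components $E_i$. With $\NN = \Z_{>0}$, attach to each closed point $x \in X_s$ the semigroup
\[
	\calN(x) := \Big\{ \sum_{i \,:\, x \in E_i} a_im_i \;:\; a_i \in \NN \Big\}\,.
\]

\begin{thm}[Creutz--Viray]\label{thm:Main}
	If $X_s$ has strict normal crossings, then
	\begin{equation}\label{eq:Main}
		\calD(X_\eta/K) = \bigcup_{x \in X_s \textup{ closed}} \deg_k(x)\calN(x)\,.
	\end{equation}
\end{thm}

In \cite{CV} it is also assumed that $k$ is perfect and that $X_\eta$ is geometrically irreducible; we need neither assumption. We have made explicit two conventions that are implicit in the statement given there: $X_\eta$ has positive dimension, and every coefficient $a_i$ in the definition of $\calN(x)$ is positive, as in \cite[Lemma 2.3(4)]{CV}. Section~\ref{sec:hypotheses} shows that the formula is false if either is dropped.

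Taking the $\GCD$ of both sides recovers the formula of \cite{GLL} for such models.

\begin{cor}\label{cor:index}
	If $X_s$ has strict normal crossings, then $\delta(X_\eta/K) = \GCD_i\big(m_i\delta(E_i/k)\big)$.
\end{cor}

The containment $\subset$ in~\eqref{eq:Main} is a standard computation of intersection numbers (cf.\ \cite[Section 8]{GLL}), so the work lies in producing points. The proof in \cite[Section 2]{CV} does this in four steps. It makes $x$ rational by an unramified base change, and it presents the Henselization of $\calO_{X,x}$ as a quotient of a ring of Henselian power series in variables $t_i$. It then substitutes $t_i = z^{a_i}$ and applies a Henselian Weierstrass preparation theorem, obtaining a point with values in a field $L$ of the desired degree. As this point may be defined over a proper subfield of $L$, the last step appeals to theorems of Pop \cite{Pop} and of Liu and Lorenzini \cite[Proposition 8.3]{LL} on large fields to find a point with residue field $L$.

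For algebraically closed $k$, Kesteloot and Nicaise had earlier used a toroidal blow up to find a point reducing to $x$ whose degree \emph{divides} a given element of $\calN(x)$ \cite[Proposition 2.5]{KN}. The blow up brings them to a regular point of the reduced special fiber. There, following Wittenberg, they divide the local ring by all but one of its parameters and obtain a discrete valuation ring that is finite over $R$ \cite[Lemma 2.4]{KN}.

We borrow this last device, as well as the substitution of \cite{CV}, and add two observations. First, the substitution can be imposed as a system of equations in the polynomial ring $\calO_{X,x}[z]$, where locally it is part of a regular system of parameters. This requires no presentation of $\calO_{X,x}$ and no condition on $\kk(x)$. Second, if one uses $t_i = z^{a_i}(1+z)^{c_i}$ with suitable exponents $c_i$, then $z$ is a rational function of $t_1$ and $t_2$. The resulting point therefore has exactly the desired degree. Beyond basic commutative algebra and scheme theory, we use only two of the standard characterizations of Henselian rings, recalled below.

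\section{The Proof of Theorem~\ref{thm:Main}}

The Henselian hypothesis enters through the following facts (see \cite[18.5.11]{EGA} or \cite[Tag 04GH]{Stacks}).
\begin{enumerate}
	\item[(H1)] A finite $R$-algebra is a product of local rings.
	\item[(H2)] If $B$ is the localization of a finitely generated $R$-algebra at a prime containing $\pi$, and $\dim_k B/\pi B < \infty$, then $B$ is finite over $R$.
\end{enumerate}
We write $\ell$ for length. A local domain $B \supset R$ that is finite over $R$ is a free $R$-module. So if $k'$ is its residue field, then
\begin{equation}\label{eq:degree}
	[\Frac(B):K] = \dim_k B/\pi B = [k':k]\,\ell_B(B/\pi B)\,.
\end{equation}

In the two lemmas below, $x \in X_s$ is a closed point at which $X_s$ has strict normal crossings, $A = \calO_{X,x}$, and $E_1,\dots,E_r$ are the components through $x$. By definition, $A$ has a regular system of parameters $t_1,\dots,t_d$, with $d \ge r \ge 1$, such that
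\begin{equation}\label{eq:SNC}
	\pi = u\,t_1^{m_1}\cdots t_r^{m_r} \quad\text{for some } u \in A^\times.
\end{equation}

\subsection{The degree of a point with given reduction}

Let $P \in X_\eta$ be a closed point and let $\overline{P}$ be its closure in $X$, with the reduced structure. The coordinate ring $C$ of a nonempty affine open in $\overline{P}$ is an $R$-subalgebra of $\kk(P)$. Elements of $C$ that are linearly independent modulo $\pi$ are linearly independent over $K$, so $\dim_k C/\pi C < \infty$. Thus $\overline{P}$ is quasi-finite and proper over $S$, hence finite. By (H1) it is the spectrum of a local domain. Its closed point lies on $X_s$ and is called the \defi{reduction} of $P$.

\begin{lemma}\label{lem:degree}
	If a closed point $P \in X_\eta$ has reduction $x$, then $\deg_K(P) \in \deg_k(x)\calN(x)$.
\end{lemma}

\begin{proof}
	Write $\overline{P} = \Spec(B)$. Then $B$ is a quotient of $A$, with fraction field $\kk(P)$ and residue field $\kk(x)$. For nonzero $f,g \in B$ we have $gB/fgB \simeq B/fB$, so $\ell_B(B/fgB) = \ell_B(B/fB) + \ell_B(B/gB)$. Hence \eqref{eq:degree} and~\eqref{eq:SNC} give
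	\[
		\deg_K(P) = \deg_k(x)\sum_{i=1}^r m_i\,\ell_B(B/t_iB)\,.
	\]
	Each length in the sum is positive because $t_i$ maps into the maximal ideal of $B$.
\end{proof}

\subsection{A point of prescribed degree}

\begin{lemma}\label{lem:construction}
	For every $n \in \calN(x)$ there is a closed point $P \in X_\eta$ with reduction $x$ and $\deg_K(P) = \deg_k(x)\,n$.
\end{lemma}

\begin{proof}
	Note that $d \ge 2$. Otherwise $A/\pi A$ would have finite dimension over $k$, and by (H2) the function field $\Frac(A)$ of $X_\eta$ would be finite over $K$, whereas $\dim X_\eta > 0$.

	Write $n = \sum_{i=1}^r a_im_i$ with $a_i \in \NN$, and set $a_i = 1$ for $r < i \le d$. Write $a_1/a_2 = p/q$ in lowest terms, choose $c_1,c_2 \in \Z$ with $qc_1 - pc_2 = 1$, and set $c_i = 0$ for $i > 2$. The localization $A'$ of $A[z]$ at the maximal ideal $(t_1,\dots,t_d,z)$ is regular of dimension $d+1$, and $1+z$ is a unit in $A'$. Define
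	\[
		V := A'/(f_1,\dots,f_d)\,, \quad\text{where } f_i := t_i - z^{a_i}(1+z)^{c_i}\,.
	\]
	Since $f_i \equiv t_i \pmod z$, the elements $f_1,\dots,f_d,z$ form a regular system of parameters of $A'$. So $V$ is regular of dimension $1$ \cite[Theorem 14.2]{Matsumura}: it is a discrete valuation ring with uniformizer $z$ and residue field $\kk(x)$. In $V$ the element $t_i$ has valuation $a_i$, so $\pi$ has valuation $n$ by~\eqref{eq:SNC}. Thus $R \subset V$ and $\dim_k V/\pi V = \deg_k(x)\,n$. By (H2) the ring $V$ is finite over $R$, and by~\eqref{eq:degree} the field $L := \Frac(V)$ has degree $\deg_k(x)\,n$ over $K$.

	The local homomorphism $A \to V$ defines an $S$-morphism $\Spec(V) \to X$ taking the closed point to $x$. Let $P \in X_\eta$ be the image of the generic point. Its residue field $\kk(P)$ is the subfield of $L$ generated by the image of $A$. In particular $P$ is closed in $X_\eta$, and its reduction is $x$. Moreover, $\kk(P)$ contains
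	\[
		t_1^q/t_2^p = z^{qa_1 - pa_2}(1+z)^{qc_1 - pc_2} = 1+z\,.
	\]
	The field $L$ is generated by $z$ and the image of $A$, so $\kk(P) = L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
	Every closed point of $X_\eta$ has a reduction, so Lemma~\ref{lem:degree} gives the containment $\subset$ in~\eqref{eq:Main}. Lemma~\ref{lem:construction} gives the other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
	If $x \in E_i$, then $\calN(x)$ is stable under adding $m_i$. It follows that $\GCD(\calN(x)) = \GCD\{m_i : x \in E_i\}$. By Theorem~\ref{thm:Main}, the index is therefore the $\GCD$ of the integers $m_i\deg_k(x)$, taken over all $i$ and all closed points $x \in E_i$.
\end{proof}

\begin{remark}
	To see what the factors $(1+z)^{c_i}$ accomplish, take the origin on $t_1t_2 = \pi$ and $a_1 = a_2 = 2$. The substitution $t_1 = t_2 = z^2$ yields the quartic field $K(\sqrt[4]{\pi})$, but the point $(\sqrt{\pi},\sqrt{\pi})$ has degree only $2$. The substitution $t_1 = z^2(1+z)$, $t_2 = z^2$ also yields a quartic field, and now the coordinates generate it because $z = t_1/t_2 - 1$.

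	In general, our substitution comes from the unimodular change of variables $t_1 = v^pw^{c_1}$, $t_2 = v^qw^{c_2}$, familiar from toric resolution of plane curves, on setting $v = z^{\GCD(a_1,a_2)}$ and $w = 1+z$.
\end{remark}

\section{Necessity of the hypotheses}\label{sec:hypotheses}

For the Henselian and strict normal crossings hypotheses we refer to \cite[Section 3.1]{CV}. Here we justify the two conventions mentioned after Theorem~\ref{thm:Main}. Nothing in this section is used in the proof above.

The dimension of $X_\eta$ must be positive, since for $X = S$ the two sides of~\eqref{eq:Main} are $\{1\}$ and $\NN$.

The introduction of \cite{CV} describes $\calN(x)$ as the semigroup generated by the $m_i$ with $x \in E_i$. The proofs and applications there require each $m_i$ to occur at least once; for instance, multiplicities $1$ and $3$ give $\calN(x) = \NN_{\ge 4}$ in the proof of \cite[Theorem 1.3]{CV}. This is the definition we have used. If coefficients $a_i = 0$ were allowed, then in the following example $1$ would belong to the right side of~\eqref{eq:Main} but not to the left.

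\begin{example}
	Over $R = \Z_3$ there is a relative curve $X$ as in Theorem~\ref{thm:Main}, with smooth and geometrically irreducible generic fiber, such that $X_s$ is reduced, $X_s(k) \ne \emptyset$ and $X_\eta(K) = \emptyset$.
\end{example}

\begin{proof}
	The only $\F_3$-point of the elliptic curve $Y^2 = T^3 - T - 1$ is its origin. Glue two copies transversally at their origins to obtain a nodal curve whose only $\F_3$-point is the node $x$. Every proper, geometrically connected nodal curve over $\F_3$ is the special fiber of a regular, proper, flat $\Z_3$-scheme $X$ with smooth, geometrically connected generic fiber \cite[Appendix B]{Baker}. By Lemma~\ref{lem:degree}, a $K$-point of $X_\eta$ would reduce to an $\F_3$-point, hence to $x$, and would then have degree in $\calN(x) = \NN_{\ge 2}$, which is absurd.
\end{proof}

\end{document}
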